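\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ds}{\mathscr D}
\newcommand{\bDs}{{\mathrm b\mathscr D}}
\newcommand{\Ps}{\mathscr P}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Rs}{\mathscr R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

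\title{Nevanlinna's Representation Theorem on Arbitrary Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a positive pluriharmonic function on a Siegel domain, not necessarily symmetric or homogeneous. We prove that $f$ is the sum of the Poisson integral of its boundary measure and of an explicit integral of its growth indicator over the boundary of the dual cone. We then determine all the Siegel domains on which the second term is always linear. We also characterize the boundary measures on every tube domain and every symmetric Siegel domain and, up to a Hermitian form, on every Siegel domain.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Nevanlinna, the positive harmonic functions on the upper half-plane $\C_+$ are exactly the functions
\[
f(z)=\frac1\pi\int_\R\frac{\Im z}{|z-x|^2}\dd\mu(x)+a\Im z,
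\]
where $a\geqslant0$ and $\mu$ is a positive measure for which the integral converges. The measure $\mu$ is the boundary value of $f$, while $a=\lim_{t\to+\infty}f(it)/t$ records its growth. In several variables $\C_+$ is replaced by a Siegel domain
\[
\Ds=\{(\zeta,z)\in E\times F_\C\colon \rho(\zeta,z):=\Im z-\Phi(\zeta)\in\Omega\}.
\]
A positive pluriharmonic function $f$ on $\Ds$ still has a boundary measure $\mu$ on the \v Silov boundary, and a growth indicator $a(h)=\lim_{t\to+\infty}f(\zeta,z+ith)/t$, $h\in\overline\Omega$. The Poisson integral $\Ps\mu$ is at most $f$. The problem is to identify the remainder $f-\Ps\mu$, and to say which measures occur.

For tube domains ($E=\{0\}$) this problem goes back to Vladimirov, who studied $\mu$ and $a$ and related the pluriharmonicity of $\Ps\mu$ to the linearity of the remainder (cf.~\cite{V1,Vbook}). For the future tube in $\C^4$ he obtained an integral representation~\cite{V2}, and also necessary and sufficient conditions, in terms of the indicator, for a representation formula to hold~\cite{V4}. On $\C_+^k$ the remainder is always linear. The measures which occur there were described by Luger and Nedic~\cite{LN} and, through their Fourier transforms, by Nedic and Saksman~\cite{NS}.

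Our starting point is the work of Calzi~\cite{C} on \emph{symmetric} Siegel domains. He proves that $\Ps\mu$ is pluriharmonic, and the remainder linear, when no irreducible factor of $\Ds$ is a tube of rank at least $2$ \cite[Theorem 6.1]{C}, and he gives counterexamples in the irreducible tubes of rank $2$. His proofs pass to the bounded realization, where the remainder is the Poisson integral of a measure carried by the points at infinity.

We shall compute the remainder with no assumption on $\Ds$ or on $f$. Let $\Omega'$ be the dual cone, $\nn$ its inner unit normal, and $w(\lambda)$ the determinant of the Hermitian form $\pa\lambda\Phi$, up to a constant. Theorem~\ref{teo:1} states that
\begin{equation}\label{eq:main}
f=\Ps\mu+(\Rs a)\circ\rho,\qquad
(\Rs a)(y):=\frac{\int_{\partial\Omega'}a(\nn(\lambda))\,\ee^{-2\pa\lambda y}w(\lambda)\dd\Hc^{m-1}(\lambda)}{2\int_{\Omega'}\ee^{-2\pa\lambda y}w(\lambda)\dd\lambda},
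\end{equation}
where $m=\dim F$. A criterion for the pluriharmonicity of $\Ps\mu$ follows. For the future tube in $\C^4$ these two statements overlap with~\cite{V2,V4}, and we claim no novelty for them in that case.

Formula~\eqref{eq:main} also gives the exact range of validity of the conclusion of~\cite[Theorem 6.1]{C}. It holds for every $f$ if and only if $\Ds\cong\Ds_0\times\C_+^k$, where the closed cone of $\Ds_0$ is the convex hull of $\Phi(E)$ (Theorem~\ref{teo:2}). In particular, the hypothesis of~\cite{C} is necessary in every rank, and the only tube domains with this property are the products of half-planes.

Finally, we prove a converse (Theorem~\ref{teo:3}). On every tube domain and every symmetric Siegel domain, boundary measures are characterized by a spectral condition and a scale-invariant growth condition, which cannot be replaced by Poisson summability. On a general Siegel domain the same is true up to the addition of a density $\pa\ell{\Phi(\zeta)}$, and this correction cannot be omitted. The proof also answers, for positive measures, a question raised in~\cite[Remark 5.13]{C}. We do not treat signed measures.

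\smallskip

Section~\ref{sec:2} fixes the notation and collects what can be obtained by restriction to half-planes. In Section~\ref{sec:3} we prove~\eqref{eq:main}, and in Section~\ref{sec:4} we classify the domains with linear remainder and specialize to the symmetric case. Section~\ref{sec:5} deals with the converse.

\section{Siegel Domains and Growth Indicators}\label{sec:2}

Throughout, `positive' means $\geqslant0$. We fix a complex Hilbert space $E$ of dimension $n\geqslant0$, a Euclidean space $F$ of dimension $m\geqslant1$, whose scalar product is extended bilinearly to $F_\C$, and a non-empty open convex cone $\Omega\subseteq F$ whose closure contains no lines. We also fix a Hermitian map $\Phi\colon E\times E\to F_\C$, linear in the first variable, such that $\Phi(\zeta):=\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\ne0$. These data define $\Ds$ and $\rho$ as above. We set $T:=F+i\Omega$ and
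\[
\Omega':=\{\lambda\in F\colon\pa\lambda h>0\text{ for all }h\in\overline\Omega\setminus\{0\}\},
\]
and we choose unit vectors $e\in\Omega$ and $e'\in\Omega'$. Pairing with $e'$ shows that $|\zeta|^2\leqslant C|z|$ on $\overline\Ds$.

The product $(\zeta,z)(\zeta',z')=(\zeta+\zeta',z+z'+2i\Phi(\zeta',\zeta))$ makes $E\times F_\C$ a group, with holomorphic left translations, and $\rho$ a homomorphism. The kernel of $\rho$ is the \v Silov boundary $\bDs$. We identify it with $E\times F$ through $(\zeta,x)\mapsto(\zeta,x+i\Phi(\zeta))$; Lebesgue measure then becomes a bi-invariant measure $\beta$. We write $p+v$ for $p\,(0,v)$ when $v\in F_\C$, and we set
\[
\delta_t(\zeta,z):=(\sqrt t\,\zeta,tz),\qquad B_R:=\{(\zeta,z)\in\bDs\colon|z|<R\}.
\]
For a function $f$ on $\Ds$ we put $f_h(\xi):=f(\xi+ih)$, for $\xi\in\bDs$ and $h\in\Omega$, and $f^{[t]}:=t^{-1}f\circ\delta_t$. The latter notation will also be used for distributions on $\bDs$.

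\begin{deff}
Set $w(\lambda):=(2/\pi)^n\det\pa\lambda\Phi$, with $w=1$ if $n=0$, so that
\begin{equation}\label{eq:gauss}
\int_E\ee^{-2\pa\lambda{\Phi(\zeta)}}\dd\zeta=\frac1{w(\lambda)}\qquad(\lambda\in\Omega').
\end{equation}
Set $K(z):=(2\pi)^{-m}\int_{\Omega'}\ee^{i\pa\lambda z}w(\lambda)\dd\lambda$ for $z\in T$. The Cauchy--Szeg\H o and Poisson kernels are (cf.~\cite{K})
\[
\Cs((\zeta,z),(\zeta',z')):=K(z-\overline{z'}-2i\Phi(\zeta,\zeta')),\qquad\Ps(p,\xi):=\frac{|\Cs(p,\xi)|^2}{\Cs(p,p)}\quad(p\in\Ds,\ \xi\in\bDs),
\]
and $(\Ps\mu)(p):=\int\Ps(p,\xi)\dd\mu(\xi)$. We denote by $\tau$ the measure $w\cdot\Hc^{m-1}$ on $\partial\Omega'$, where $\Hc^{m-1}$ is the Hausdorff measure, and we define $\Rs$ by~\eqref{eq:main}.
\end{deff}

The $\Ps(p,\,\cdot\,)\cdot\beta$ are probability measures. They are covariant under left translations by $\bDs$ and under linear changes of coordinates in $E$ and in $F$, and they do not depend on the scalar products. The convex set $\Omega'$ has a unique supporting hyperplane at $\Hc^{m-1}$-almost every $\lambda\in\partial\Omega'$. At such a point
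\begin{equation}\label{eq:normal}
\{h\in\overline\Omega\colon\pa\lambda h=0\}=\R_+\nn(\lambda).
\end{equation}
Notice also that $\Rs a$ is homogeneous of degree $1$.

Let $\Nc(U)$ be the set of holomorphic functions with positive real part on a domain $U$. If $g\in\Nc(\C_+)$ and $a$ is the coefficient in Nevanlinna's formula for $\Re g$, then, for $t\to+\infty$,
\begin{equation}\label{eq:one}
g(t\omega)/t\to-ia\omega\quad(\omega\in\C_+),\qquad g'(s+it)\to-ia\quad(s\in\R),\qquad\Re g(it)/t\downarrow a.
\end{equation}
Moreover, the Schwarz--Pick lemma gives, for $t\geqslant1$, $s\in\R$, and $\eps>0$,
\begin{equation}\label{eq:pick}
t^{-1}|g(i)|\leqslant|g(it)|\leqslant t|g(i)|,\qquad|g(s+i\eps)|\leqslant C_\eps(1+s^2)|g(i)|.
\end{equation}

The following lemmas are essentially known for tubes~\cite{Vbook} and for symmetric domains~\cite[Section 6]{C}.

\begin{lem}\label{lem:growth}
There is $C>0$ such that $|G(\zeta,z+ie)|\leqslant C(1+|z|)^2|G(0,ie)|$ for all $G\in\Nc(\Ds)$ and $(\zeta,z)\in\overline\Ds$.
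\end{lem}

\begin{proof}
If $t=C'(1+|z|)$ with $C'$ large, then $(\omega\zeta,\omega z+ite)\in\Ds$ for $|\omega|<2$. The Schwarz--Pick lemma on this disc gives $|G(\zeta,z+ite)|\leqslant3|G(0,ite)|$. Now apply~\eqref{eq:pick} to both sides.
\end{proof}

\begin{lem}\label{lem:ind}
Take $G\in\Nc(\Ds)$ and set $f=\Re G$. There is a function $a\colon\overline\Omega\to\R_+$, the \emph{indicator} of $G$ and of $f$, such that, for all $p\in\Ds$, $h\in\overline\Omega$, and $\omega\in\C_+$,
\begin{equation}\label{eq:slice}
\lim_{t\to+\infty}\frac{G(p+t\omega h)}t=-i\omega a(h),\qquad f(p+ih)=a(h)+\frac1\pi\int_\R\frac{f(p+sh)}{1+s^2}\dd s.
\end{equation}
It is homogeneous of degree $1$, superadditive, and upper semicontinuous, and $f\geqslant a\circ\rho$. In particular, $a$ is continuous on $\Omega$, and $a(h+\eps e)\downarrow a(h)$ as $\eps\to0^+$ for every $h\in\overline\Omega$.
\end{lem}

\begin{proof}
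Nevanlinna's theorem for $\omega\mapsto G(p+\omega h)$ gives~\eqref{eq:slice} with a number $a_p(h)\geqslant0$. The functions $G(\,\cdot\,+ith)/t\in\Nc(\Ds)$ converge pointwise, hence locally uniformly by Montel's theorem. Thus $p\mapsto a_p(h)$ is holomorphic and real, hence constant. Homogeneity is clear, and $a(h)=\inf_{t>0}f(p+ith)/t$ is upper semicontinuous. By~\eqref{eq:slice}, $f(\,\cdot\,+ih)\geqslant a(h)$, so that $f\geqslant a\circ\rho$. Inserting the first of these bounds in~\eqref{eq:slice} gives $f(p+it(h+h'))\geqslant ta(h)+ta(h')$, whence superadditivity. So $a$ is concave and increasing, and the last assertions follow.
\end{proof}

\begin{lem}\label{lem:bv}
Let $f$ be a positive pluriharmonic function on $\Ds$, and take $h\in\Omega$.
\begin{enumerate}
\item $\int_{B_R}f_h\dd\beta\leqslant CR^{n+m+1}f(0,ie)$ if $R\geqslant1$ and $|h|\leqslant2R$, with $C$ depending only on $\Ds$ and $e$.
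\item $f_{th}\cdot\beta$ has a vague limit as $t\to0^+$.
\item $\int\varphi\dd\mu'\leqslant\liminf_{t\to0^+}\int\varphi\,(\Ps\mu')_{th}\dd\beta$ for every positive Radon measure $\mu'$ on $\bDs$ and every positive $\varphi\in C_c(\bDs)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $f^{[R]}(0,ie)\leqslant f(0,ie)$, we may assume that $R=1$. By~\eqref{eq:slice} and Harnack's inequality,
\[
\int_{B_1}f_h\dd\beta\leqslant\int_{B_2}\int_0^1f_h(\xi+se)\dd s\dd\beta(\xi)\leqslant2\pi\int_{B_2}f_{h+e}\dd\beta\leqslant Cf(0,ie).
\]

(2) For $\varphi\in C_c(\bDs)$, the integral $\int_\R(\varphi f_{th})(\xi+sh)\dd s$ has a limit for every $\xi$, by the one-dimensional theory. By~\eqref{eq:slice} it is bounded for $t\leqslant1$, locally uniformly in $\xi$. Integrate over $\xi\in E\times h^\perp$ and use dominated convergence.

(3) Since $\Ps(\xi+ith,\xi')=\Ps(\xi'+ith,\xi)$, the integral on the right equals
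\[
\iint\Ps((0,ih),\xi)\,\varphi(\xi'\,\delta_t\xi)\dd\beta(\xi)\dd\mu'(\xi').
\]
The assertion follows from Fatou's lemma.
\end{proof}

\section{The Representation Theorem}\label{sec:3}

\begin{teo}\label{teo:1}
Let $f$ be a positive pluriharmonic function on $\Ds$, with indicator $a$. Then, the vague limit $\mu$ of $f_{th}\cdot\beta$, as $t\to0^+$, does not depend on $h\in\Omega$, and the following hold:
\begin{enumerate}
\item $f=\Ps\mu+(\Rs a)\circ\rho$ on $\Ds$;
\item $\mu$ is the largest positive Radon measure such that $\Ps\mu\leqslant f$, and the only one such that $f-\Ps\mu$ is a positive function of $\rho$, homogeneous of degree $1$;
\item $\Ps\mu$ is pluriharmonic if and only if there is $\ell\in\Phi(E)^\perp$ such that $a\circ\nn=\pa\ell\nn$ $\tau$-almost everywhere. In this case $\ell\in\overline{\Omega'}$ and $f=\Ps\mu+\pa\ell{\Im z}$.
\end{enumerate}
\end{teo}

We call $\mu$ the \emph{boundary measure} of $f$. The proof encodes the remainder in a positive quadratic form. This form turns out to be translation invariant, so that it is given by a measure on the Fourier side, and this measure can be computed locally. The underlying positivity is that of the kernel $(G(p)+\overline{G(q)})\Cs(p,q)$, which goes back to Kor\'anyi and Puk\'anszky~\cite{KP}; for its decomposition on $\C_+^k$, due to Nedic, cf.~\cite[\S 4.2]{AN}.

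We begin with functions on the tube $T$, to which the lemmas of Section~\ref{sec:2} also apply. Let $\nu$ be the image of $\beta$ under $(\zeta,z)\mapsto z$, which is a measure on $\overline T$. For $u$ in the Schwartz space $\Sc(F)$, $x\in F$, and $z\in\overline T$, set
\[
\check u(x):=(2\pi)^{-m/2}\int_F\ee^{i\pa\lambda x}u(\lambda)\dd\lambda,\qquad Lu(z):=(2\pi)^{-m/2}\int_{\Omega'}\ee^{i\pa\lambda z}u(\lambda)w(\lambda)\dd\lambda.
\]
For a function $H$ on $\overline T$, define
\[
\mathcal B_H(u):=2\Re\int_FH\,Lu\,\overline{\check u}\dd x,\qquad\mathcal Q_H(u):=2\int_{\overline T}(\Re H)|Lu|^2\dd\nu.
\]
Suppose that $H$ is bounded and continuous on $\overline T$, and holomorphic on $T$. Then $H\,Lu$ belongs to the Hardy space $H^2(T)$. By the Paley--Wiener theorem there is $\psi\in L^2(\Omega')$ such that $(H\,Lu)(\,\cdot\,+iy)=(\ee^{-\pa\cdot y}\psi)^\vee$ for $y\in\Omega$, hence for $y\in\overline\Omega$ by continuity. Plancherel's formula and~\eqref{eq:gauss} give
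\begin{equation}\label{eq:bdd}
\int H|Lu|^2\dd\nu=\int_{\Omega'}\psi\,\overline u\dd\lambda=\int_FH\,Lu\,\overline{\check u}\dd x,\qquad\text{so that}\qquad\mathcal B_H=\mathcal Q_H.
\end{equation}

\begin{lem}\label{lem:sigma}
For every $G\in\Nc(T)$ there is a positive tempered measure $\sigma_G$, supported in $\partial\Omega'$, such that
\[
\mathcal B_{G(\cdot+v)}(u)-\mathcal Q_{G(\cdot+v)}(u)=\int|u|^2\dd\sigma_G\qquad\text{for all }v\in T\text{ and }u\in\Sc(F).
\]
\end{lem}

\begin{proof}
Fix $v,v'\in T$, and set $H=G(\,\cdot\,+v)$ and $H'=G(\,\cdot\,+v')$. The set of $g\in\Nc(T)$ with $g(v)=1$ is compact, so that $|g(v')-g(v)|\leqslant C\Re g(v)$ for all $g\in\Nc(T)$. Taking $g=G(z+\,\cdot\,)$, we get
\begin{equation}\label{eq:harnack}
|H'-H|\leqslant C\Re H\qquad\text{on }\overline T.
\end{equation}
Together with Lemma~\ref{lem:growth}, this shows that all these translates of $G$ grow at most quadratically on $\overline T$. So $\mathcal B_H$ is continuous on $\Sc(F)$.

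The functions $H/(1+\eps H)$ are bounded, have positive real part, and are dominated by $|H|$. By~\eqref{eq:bdd} and Fatou's lemma, $0\leqslant\mathcal Q_H\leqslant\mathcal B_H$. Hence $\mathcal B_H-\mathcal Q_H$ is a continuous positive Hermitian form. By~\eqref{eq:harnack}, the functions $(H'-H)/(1+\eps H)$ are also bounded, and they are dominated by $C\Re H$, which we now know to be integrable for $|Lu|^2\cdot\nu$. So~\eqref{eq:bdd} and dominated convergence give $\mathcal B_{H'-H}=\mathcal Q_{H'-H}$. In other words, $\mathcal B_H-\mathcal Q_H$ does not depend on $v$.

Translating $\check u$ by an element of $F$ translates $Lu$ in the same way, and thus amounts to changing $v$. Hence our form is invariant under translations of $\check u$. By the Bochner--Schwartz theorem (cf.~\cite[Chapter II, \S 3]{GV}), every continuous positive Hermitian form with this invariance equals $\int|u|^2\dd\sigma_G$ for a positive tempered measure $\sigma_G$.

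If $u$ is supported outside $\overline{\Omega'}$, then $Lu=0$. If $u\in C_c^\infty(\Omega')$, then $Lu(x+i\Phi(\zeta))$ is rapidly decreasing in $(\zeta,x)$, and the identity~\eqref{eq:bdd} for $H/(1+\eps H)$ passes to the limit by dominated convergence. The form vanishes in both cases, so that $\sigma_G$ is supported in $\partial\Omega'$.
\end{proof}

\begin{lem}\label{lem:upper}
If $G\in\Nc(T)$ has indicator $a$, then $\sigma_G\leqslant(a\circ\nn)\cdot\tau$.
\end{lem}

\begin{proof}
\textsc{Step I.} By~\eqref{eq:pick}, Lemma~\ref{lem:growth}, and~\eqref{eq:harnack}, $|G^{[t]}(x+v)|\leqslant C_v(1+|x|)^2$ for $t\geqslant1$, $x\in F$, and $v\in T$. Since $G^{[t]}(iy)\to a(y)$ for $y\in\Omega$, Vitali's theorem shows that $G^{[t]}$ converges, as $t\to+\infty$, to some $G_\infty\in\Nc(T)$. The indicator of $G_\infty$ is again $a$, because $G_\infty(ie+ith)/t=a(h+e/t)\to a(h)$.

Take $\lambda_0\in F$ and $u\in C_c^\infty(F)$, and set $w_t(\lambda):=(\chi_{\Omega'}w)(\lambda_0+\lambda/t)$. Apply Lemma~\ref{lem:sigma} to $u(t(\,\cdot\,-\lambda_0))$ and to the point $tv$, and discard the term $\mathcal Q\geqslant0$. After a change of variables we find
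\begin{equation}\label{eq:blow}
t^{m-1}\int|u(t(\lambda-\lambda_0))|^2\dd\sigma_G(\lambda)\leqslant2\Re\int_FG^{[t]}(x+v)\,(w_tu)^\vee(x)\,\overline{\check u(x)}\dd x.
\end{equation}
The right-hand side is bounded for $t\geqslant1$, locally uniformly in $\lambda_0$. So balls of radius $r\leqslant1$ have $\sigma_G$-measure $O(r^{m-1})$, locally uniformly. It follows that $\sigma_G=\theta\cdot\Hc^{m-1}$ for a locally bounded function $\theta$ on $\partial\Omega'$.

\textsc{Step II.} The set $\partial\Omega'$ is a Lipschitz graph. Hence, for almost every $\lambda_0\in\partial\Omega'$, the normal $\nn=\nn(\lambda_0)$ exists and the left-hand side of~\eqref{eq:blow} tends to $\theta(\lambda_0)\int_{\nn^\perp}|u|^2\dd\Hc^{m-1}$ for every $u$ (cf.~\cite[Theorem 2.83]{AFP}). Fix such a point. Then $w_t\to w(\lambda_0)\chi_\Pi$ almost everywhere, where $\Pi=\{\pa\cdot\nn>0\}$. Therefore, for every $v\in T$,
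\[
\theta(\lambda_0)\int_{\nn^\perp}|u|^2\dd\Hc^{m-1}\leqslant2w(\lambda_0)\Re\int_FG_\infty(x+v)\,(\chi_\Pi u)^\vee(x)\,\overline{\check u(x)}\dd x.
\]
Choose $u_1\in C_c^\infty(\nn^\perp)$ with $\|u_1\|_2=1$, and $u_2\in C_c^\infty(\R)$ with $u_2(0)=1$. For $r\geqslant1$ and $\eps>0$, take $u(\lambda'+s\nn)=u_1(\lambda')u_2(rs)$ and $v=ie+ir\eps\nn$. The inequality becomes
\[
\theta(\lambda_0)\leqslant2w(\lambda_0)\Re\int_{\nn^\perp}\int_\R\frac{G_\infty(x'+ie+r(s+i\eps)\nn)}r\,|\check u_1(x')|^2\,(\chi_{\R_+}u_2)^\vee(s)\,\overline{\check u_2(s)}\dd s\dd x'.
\]
As $r\to+\infty$, the quotient tends to $(\eps-is)a(\nn)$ by~\eqref{eq:slice}. It is bounded by $C_\eps(1+s^2)(1+|x'|)^2$, by~\eqref{eq:pick} and Lemma~\ref{lem:growth}. Dominated convergence and Plancherel's formula then give
\[
\theta(\lambda_0)\leqslant w(\lambda_0)a(\nn)\int_0^\infty\big(2\eps|u_2|^2-(|u_2|^2)'\big)\dd s=w(\lambda_0)a(\nn)\Big(1+2\eps\int_0^\infty|u_2|^2\dd s\Big).
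\]
It remains to let $\eps\to0^+$.
\end{proof}

\begin{lem}\label{lem:lower}
If $G\in\Nc(T)$ has indicator $a$, then $\sigma_G\geqslant(a\circ\nn)\cdot\tau$.
\end{lem}

\begin{proof}
\textsc{Step I.} Let $H(z)=-i\pa\ell z$, with $\ell\in F$. By Plancherel's formula and the divergence theorem,
\[
\mathcal B_H(u)=-\int_{\Omega'}w\,\partial_\ell|u|^2\dd\lambda=\int_{\Omega'}|u|^2\partial_\ell w\dd\lambda+\int|u|^2\pa\ell\nn\dd\tau.
\]
On the other hand, differentiating~\eqref{eq:gauss}, we get
\[
\mathcal Q_H(u)=\int_{\Omega'}|u|^2w^2\int_E2\pa\ell{\Phi(\zeta)}\ee^{-2\pa\lambda{\Phi(\zeta)}}\dd\zeta\dd\lambda=\int_{\Omega'}|u|^2\partial_\ell w\dd\lambda,
\]
first for $\ell\in\Omega'$ by Tonelli's theorem, and then for all $\ell$ by linearity. Thus $\mathcal B_H(u)-\mathcal Q_H(u)=\int|u|^2\pa\ell\nn\dd\tau$. By~\eqref{eq:bdd}, adding a constant to $H$ does not change this difference.

Now suppose that $\pa\ell\cdot\leqslant a$ on $\Omega$. Then $G-H\in\Nc(T)$ by Lemma~\ref{lem:ind}, so that
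\[
\sigma_G=\sigma_{G-H}+\pa\ell\nn\cdot\tau\geqslant\pa\ell\nn\cdot\tau.
\]
By Lemma~\ref{lem:upper} we may write $\sigma_G=\vartheta\cdot\tau$. Using a countable dense set of such $\ell$, we see that, for $\tau$-almost every $\lambda_0$,
\begin{equation}\label{eq:sup}
\vartheta(\lambda_0)\geqslant\sup\{\pa\ell{\nn(\lambda_0)}\colon\pa\ell\cdot\leqslant a\text{ on }\Omega\}.
\end{equation}

\textsc{Step II.} Assume that $a$ is continuous on the compact set $S$ of unit vectors of $\overline\Omega$. Take $\lambda_0$ satisfying~\eqref{eq:normal} and~\eqref{eq:sup}, write $\nn=\nn(\lambda_0)$, and take $c<a(\nn)$. On an open neighbourhood of $\nn$ in $S$ we have $c\pa\nn\cdot\leqslant a$. On the rest of $S$, the function $\pa{\lambda_0}\cdot$ has a strictly positive lower bound, by~\eqref{eq:normal}. Hence $\ell=c\nn-M\lambda_0$ is admissible in~\eqref{eq:sup} for $M$ large, and $\vartheta(\lambda_0)\geqslant\pa\ell\nn=c$. The assertion follows in this case.

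\textsc{Step III.} In general, set $G_\eps(z):=G(z+\eps\pa{e'}ze)$ for $\eps\in(0,1)$. Then $G_\eps\in\Nc(T)$, and its indicator $h\mapsto a(h+\eps\pa{e'}he)$ is continuous on $S$ and $\geqslant a$. By \textsc{Step II},
\[
\mathcal Q_{G_\eps(\cdot+ie)}(u)+\int|u|^2(a\circ\nn)\dd\tau\leqslant\mathcal B_{G_\eps(\cdot+ie)}(u).
\]
Let $\eps\to0^+$, using Fatou's lemma on the left, and Lemma~\ref{lem:growth} and dominated convergence on the right. We obtain the same inequality for $G$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:1}]
\textsc{Step I.} We first prove that
\begin{equation}\label{eq:shift}
f(p+v)=\int_\bDs\Ps(p,\xi)f(\xi+v)\dd\beta(\xi)+(\Rs a)(\rho(p))\qquad(p\in\Ds,\ v\in T).
\end{equation}
Left translations by $\bDs$ do not change the indicator, so that we may assume that $p=(0,iy)$. Take $G\in\Nc(T)$ with $\Re G=f(0,\,\cdot\,)$; its indicator is $a$. Take $u\in\Sc(F)$ equal to $\ee^{-\pa\cdot y}$ on $\overline{\Omega'}$, and set $H=G(\,\cdot\,+v)$ and $I=\int_{\Omega'}\ee^{-2\pa\lambda y}w(\lambda)\dd\lambda$.

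For this $u$, the middle term of~\eqref{eq:bdd} is $I$ times the value at $iy$ of the bounded function under consideration. Applying this to $H/(1+\eps H)$ and letting $\eps\to0^+$, we get $\mathcal B_H(u)=2If(p+v)$. Next, $|Lu(z)|^2=I\,\Ps(p,(\zeta,z))$ on $\bDs$. Since $\beta$ is invariant under the rotations $\zeta\mapsto\alpha\zeta$, $|\alpha|=1$, and the mean of $f(\alpha\zeta,z+v)$ over $|\alpha|=1$ is $f(0,z+v)$, we have
\[
\mathcal Q_H(u)=2I\int\Ps(p,\xi)f(\xi+v)\dd\beta(\xi).
\]
Finally, $\mathcal B_H(u)-\mathcal Q_H(u)=2I(\Rs a)(y)$ by Lemmas~\ref{lem:sigma}, \ref{lem:upper}, and~\ref{lem:lower}. This proves~\eqref{eq:shift}.

\textsc{Step II.} Fix $h\in\Omega$, and let $\mu$ be the vague limit of $f_{th}\cdot\beta$. Taking $v=ith$ in~\eqref{eq:shift} and letting $t\to0^+$, we see that
\[
\Delta:=f-\Ps\mu-(\Rs a)\circ\rho\geqslant0.
\]
In particular, $\Ps\mu$ is locally bounded. The supremum of $|\Cs(\,\cdot\,,\xi)|^2$ on a small ball is controlled by its integral on a larger ball, so that it is $\mu$-integrable in $\xi$. Hence $\Ps\mu$ and $\Delta$ are continuous.

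Set $g_t(\xi):=\int_0^1f_{th}(\xi+sh)\dd s$. By~\eqref{eq:slice} and~\eqref{eq:one}, $g_t\leqslant2\pi f_{(1+t)h}\leqslant4\pi f_h$ for $t\leqslant1$, and $\Ps(p,\,\cdot\,)f_h$ is integrable by~\eqref{eq:shift}. Thus the integrals $\int\Ps(p,\,\cdot\,)g_t\dd\beta$ have uniformly small tails. By vague convergence, they tend to
\[
\int_0^1\int\Ps(p,\xi-sh)\dd\mu(\xi)\dd s=\int_0^1(\Ps\mu)(p+sh)\dd s.
\]
Now take $v=(s+it)h$ in~\eqref{eq:shift}, integrate over $s\in[0,1]$, and let $t\to0^+$. We get $\int_0^1\Delta(p+sh)\dd s=0$, so that $\Delta(p)=0$. This proves (1).

\textsc{Step III.} If $\Ps\mu'\leqslant f$, then $\mu'\leqslant\mu$ by (3) of Lemma~\ref{lem:bv}. So $\mu$ is the largest such measure, and does not depend on $h$. If, in addition, $f-\Ps\mu'$ is a homogeneous function of $\rho$ of degree $1$, then $(\Ps(\mu-\mu'))_{th}$ is a constant multiple of $t$, and the same lemma gives $\mu-\mu'=0$. This proves (2).

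\textsc{Step IV.} Write $\Rs\ell$ for $\Rs\pa\ell\cdot$. Applying (1) to $\pa\ell{\Im z}$ for $\ell\in\Omega'$, and using linearity, we get
\begin{equation}\label{eq:lin}
\pa\ell y=\Ps(\pa\ell\Phi\cdot\beta)(0,iy)+(\Rs\ell)(y)\qquad(\ell\in F,\ y\in\Omega).
\end{equation}
In particular, $\Rs\ell=\pa\ell\cdot$ for $\ell\in\Phi(E)^\perp$, so that the condition in (3) is sufficient. Conversely, assume that $(\Rs a)\circ\rho$ is pluriharmonic. Restricting to $\zeta=0$, we see that $\Rs a$ has zero Hessian. Being homogeneous and positive, it equals $\pa\ell\cdot$ for some $\ell\in\overline{\Omega'}$. The Hermitian form $\pa\ell\Phi$ is then pluriharmonic, hence zero. Therefore $\Rs a=\Rs\ell$, and the injectivity of the Laplace transform gives $a\circ\nn=\pa\ell\nn$ $\tau$-almost everywhere.
\end{proof}

\begin{oss}\label{oss:unique}
If two positive pluriharmonic functions have the same boundary measure, then their difference is a pluriharmonic homogeneous function of $\rho$. As in \textsc{Step IV}, it equals $\pa\ell{\Im z}$ for some $\ell\in\Phi(E)^\perp$.
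\end{oss}

\section{Domains with Linear Remainder}\label{sec:4}

\begin{deff}
We say that $\Ds$ is \emph{full} if $\overline\Omega$ is the convex hull $\conv\Phi(E)$ of $\Phi(E)$.
\end{deff}

The cone $\conv\Phi(E)$ is closed, since it has a compact base. In the products below either factor may be absent, and $\cong$ denotes equality up to linear changes of coordinates in $E$ and in $F$.

\begin{teo}\label{teo:2}
Let $f$ range over the positive pluriharmonic functions on $\Ds$, and let $\mu_f$ be the boundary measure of $f$. Then, the following hold:
\begin{enumerate}
\item $f=\Ps\mu_f$ for every $f$ if and only if $\Ds$ is full;
\item $\Ps\mu_f$ is pluriharmonic (equivalently, $f-\Ps\mu_f$ is linear) for every $f$ if and only if $\Ds\cong\Ds_0\times\C_+^k$, with $\Ds_0$ full.
\end{enumerate}
\end{teo}

The test functions in \textsc{Step III} are variants of the function $z_1z_2/(z_1+z_2)$ used in~\cite[Examples 6.19--6.21]{C}.

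\begin{proof}
\textsc{Step I.} Let $\Sigma\subseteq\overline\Omega$ be the essential range of $\nn$ with respect to $\tau$. If $\pa\ell\cdot$ is positive on $\Sigma\cup\Phi(E)$, then it is positive on $\Omega$ by~\eqref{eq:lin}. By the bipolar theorem,
\begin{equation}\label{eq:gen}
\overline\Omega\text{ is the closed convex cone generated by }\Sigma\cup\Phi(E).
\end{equation}
So $\Ds$ is full if $\tau=0$. Conversely, if $\Ds$ is full, then every $\lambda\in\partial\Omega'$ annihilates some $\Phi(\zeta)\ne0$, so that $w(\lambda)=0$; thus $\tau=0$. By Theorem~\ref{teo:1}, all remainders vanish if $\tau=0$, and the remainder of $\pa{e'}{\Im z}$ does not vanish if $\tau\neq0$. This proves (1).

\textsc{Step II.} Let $\Ds=\Ds_0\times\C_+^k$, with $\Ds_0$ full. Then $\tau$ is carried by $\Omega_0'\times\partial\R_+^k$, so that $\Sigma$ is the canonical basis $\{e_1,\dots,e_k\}$ of $\R^k$. Hence (3) of Theorem~\ref{teo:1} applies to every $f$, with $\ell=\sum_ja(e_j)e_j$.

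\textsc{Step III.} Assume that every $\Ps\mu_f$ is pluriharmonic. Then every indicator which is continuous on $\overline\Omega\setminus\{0\}$ agrees on $\Sigma$ with a linear form that vanishes on $\Phi(E)$. Let $F_0$ and $F_\Sigma$ be the linear spans of $\Phi(E)$ and $\Sigma$. Taking $f=\pa\lambda{\Im z}$, we see that every $\lambda\in\Omega'$ annihilates $F_0\cap F_\Sigma$. Together with~\eqref{eq:gen}, this gives $F=F_0\oplus F_\Sigma$.

Next, for small $\lambda\in F$, the function $-i\big(\pa{e'+\lambda}z^{-1}+\pa{e'-\lambda}z^{-1}\big)^{-1}$ belongs to $\Nc(\Ds)$ and has indicator
\[
a(h)=\frac12\Big(\pa{e'}h-\frac{\pa\lambda h^2}{\pa{e'}h}\Big)\qquad(h\in\overline\Omega\setminus\{0\}).
\]
Let $A$ be the space of restrictions of linear forms to $\{h/\pa{e'}h\colon h\in\Sigma\}$. It contains the constants and separates points, and by the preceding formula it contains the square of each of its elements. So $A$ is an algebra, and therefore interpolates arbitrary values on any finite subset. Consequently $\Sigma$ has at most $\dim A=\dim F_\Sigma$ elements, and is a basis of $F_\Sigma$. By~\eqref{eq:gen}, $\overline\Omega\cong\conv\Phi(E)\times\R_+^k$, which is the required decomposition.
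\end{proof}

On symmetric domains the remainder takes a simpler form. We refer to~\cite{FK} for the terminology.

\begin{cor}\label{cor:sym}
Let $\Ds$ be symmetric, and let $F_j+i\Omega_j$, $j=1,\dots,k$, be its irreducible factors of tube type. Let $r_j$ be the rank of the Euclidean Jordan algebra $F_j$, $P$ the quadratic representation, and $\mathrm dc$ the invariant probability measure on the set $\Pi_j$ of primitive idempotents of $F_j$. Then, with the notation of Theorem~\ref{teo:1},
\[
f(p)=(\Ps\mu)(p)+\sum_{j=1}^kr_j\int_{\Pi_j}a\big(P(y_j^{1/2})c\big)\dd c,
\]
where $y_j$ is the component of $\rho(p)$ in $F_j$. The function $\Ps\mu$ is pluriharmonic if and only if $a$ agrees almost everywhere on each $\Pi_j$ with a linear form. This happens for every $f$ if and only if $r_j=1$ for every $j$.
\end{cor}

\begin{proof}
On a product of domains, $\Rs a$ is the sum of the corresponding expressions for the factors, by Fubini's theorem. So we first consider an irreducible $\Ds$, and endow the simple Jordan algebra $F$, with identity $\mathbf 1$, with the trace form. Let $\Gamma$ be the identity component of the linear group of $\Omega$, and $\Gamma_0$ the stabilizer of $\mathbf 1$. The group $\Gamma_0$ is orthogonal and acts transitively on the primitive idempotents~\cite[Chapter IV]{FK}.

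If $E\ne\{0\}$, then $\Phi(E)$ is $\Gamma$-invariant, since the elements of $\Gamma$ extend to linear automorphisms of $\Ds$ (cf.~\cite[Chapter V]{S}). Averaging over $\Gamma_0$, we see that $\conv\Phi(E)$ contains $\mathbf 1$, hence $\Gamma\mathbf 1=\Omega$. So $\Ds$ is full and $\Rs=0$.

If $E=\{0\}$, then $\Omega'=\Omega$ and, by~\eqref{eq:normal}, $\nn$ takes values in the set of primitive idempotents. By $\Gamma_0$-invariance, the image of $\ee^{-2\pa\cdot{\mathbf 1}}\cdot\tau$ under $\nn$ is a multiple of $\mathrm dc$. Thus $(\Rs a)(\mathbf 1)=r\int a(c)\dd c$, the constant being determined by~\eqref{eq:lin} with $\ell=\mathbf 1$. Applying this to $f\circ P(y^{1/2})$ gives the formula at $y$.

For general $\Ds$ we conclude that $\Sigma=\bigcup_j\Pi_j$, which is infinite unless every $r_j$ is $1$. The remaining assertions now follow from Theorem~\ref{teo:1} and the proof of Theorem~\ref{teo:2}.
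\end{proof}

\begin{ex}
On the tube over the positive definite real $2\times2$ matrices, take $f(z)=\Im\frac{z_{11}z_{22}}{z_{11}+z_{22}}$, as in~\cite[Example 6.21]{C}. If $c$ is the orthogonal projector onto $\R(\cos\alpha,\sin\alpha)$, then $a(c)=\cos^2\alpha\sin^2\alpha$, which is not linear in $c$ and has mean $1/8$. So $\Ps\mu$ is not pluriharmonic, and at $i\mathbf 1$ we have $f=1/2$ and $\Ps\mu=1/4$.
\end{ex}

\section{Boundary Measures}\label{sec:5}

Let $\Sc$ be the real Schwartz space of $\bDs=E\times F$, and $H^2\subseteq L^2(\beta)$ the space of boundary values of the Hardy space of $\Ds$. Consider the following conditions on a positive Radon measure $\mu$ on $\bDs$:
\begin{enumerate}
\item[(S)] $\mu$ is tempered, and $\int\varphi\dd\mu=0$ for every $\varphi\in\Sc$ orthogonal to $\Re H^2$;
\item[(G)] there is $C>0$ such that, for every $R\geqslant1$ and every unit vector $h\in\Omega$,
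\[
\int_\R\frac{\mu(B_R+sh)}{R^2+s^2}\dd s\leqslant CR^{n+m}.
\]
\end{enumerate}
Condition (S) is condition (4) of~\cite[Remark 5.13]{C}. On a tube domain it says that the Fourier transform of $\mu$ is supported in $\overline{\Omega'}\cup(-\overline{\Omega'})$. On $\C_+$, condition (G) is equivalent to $\int(1+x^2)^{-1}\dd\mu<\infty$.

\begin{teo}\label{teo:3}
For a positive Radon measure $\mu$ on $\bDs$, the following conditions are equivalent:
\begin{enumerate}
\item $\mu$ satisfies \textnormal{(S)} and \textnormal{(G)};
\item for some $\ell\in\overline{\Omega'}$, $\mu+\pa\ell\Phi\cdot\beta$ is the boundary measure of a positive pluriharmonic function.
\end{enumerate}
If $\Ds$ is the product of a full domain and a tube domain, then they are also equivalent to:
\begin{enumerate}
\item[(3)] $\mu$ is the boundary measure of a positive pluriharmonic function.
\end{enumerate}
\end{teo}

The last case covers all tube domains and, by the proof of Corollary~\ref{cor:sym}, all symmetric Siegel domains. Three known devices enter the proof: recovering a conjugate function from the tangential Cauchy--Riemann equations (cf.~\cite{BF}), fixing a polynomial ambiguity by dilations (cf.~\cite{B}), and attaching analytic discs to a quadric (cf.~\cite{BP}).

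\begin{proof}
We first show that the boundary measure $\mu$ of $f=\Re G$, with $G\in\Nc(\Ds)$, satisfies (S) and (G). By~\eqref{eq:slice} and Lemma~\ref{lem:bv}, for $t\leqslant1$,
\[
\frac R\pi\int_\R\int_{B_R+sh}f_{te}\dd\beta\,\frac{\mathrm ds}{R^2+s^2}\leqslant\int_{B_R}f_{te+Rh}\dd\beta\leqslant CR^{n+m+1}.
\]
Since $B_R$ is open, (G) follows from Fatou's lemma. If $\varphi\in\Sc$ is orthogonal to $\Re H^2$, then it is orthogonal to $H^2$, hence to the functions $G_{te}(1+\eps G_{te})^{-1}K(\eps z+ie)$. Letting $\eps\to0^+$ (Lemma~\ref{lem:growth}), taking real parts, and letting $t\to0^+$ (Lemma~\ref{lem:bv}), we get (S). Since $\pa\ell\Phi\cdot\beta$ is the boundary measure of $\pa\ell{\Im z}$, it follows that (2) implies (1). Clearly (3) implies (2). From now on, assume (1).

\textsc{Step I.} We construct a conjugate of $\mu$. Let $F_0$ be the span of $\Phi(E)$, set $F_1=F_0^\perp$, and write $x=x_0+x_1$ accordingly. Let $W\subseteq\Sc$ be the annihilator of the real polynomials in $x_1$. These polynomials form a weakly closed subspace of $\Sc'$, which is therefore the annihilator of $W$. We claim that there is a continuous linear map $J\colon W\to\Sc$ such that
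\begin{equation}\label{eq:J}
\int\varphi\,\Im g\dd\beta=\int(J\varphi)\Re g\dd\beta\qquad(\varphi\in W,\ g\in H^2).
\end{equation}

For $\eta\in E$, consider the left-invariant vector field $X_\eta=\partial_\eta+\partial_{2\Im\Phi(\zeta,\eta)}$ on $E\times F$. Denote by $\mathcal F$ the Fourier transform in $x$. Every $g\in H^2$ satisfies
\begin{equation}\label{eq:CR}
X_{i\eta}g=iX_\eta g\quad(\eta\in E),\qquad\operatorname{supp}\mathcal Fg\subseteq E\times\overline{\Omega'}.
\end{equation}
In particular, $X_\eta\Im g=-X_{i\eta}\Re g$. Since $[X_\eta,X_{i\eta}]=-4\partial_{\Phi(\eta)}$, for every constant vector field $\partial$ along $E\times F_0$ there is a real differential operator $D$, with polynomial coefficients, such that $\partial\Im g=D\Re g$ for all $g\in H^2$.

Fix a Gaussian $\psi$ on $E\times F_0$ with integral $1$, and set $\varphi_1:=\int\varphi\dd\zeta\dd x_0$. Integrating one variable at a time, we may write $\varphi-\psi\otimes\varphi_1=\sum_k\partial_k\varphi^{(k)}$, where the $\partial_k$ are the coordinate fields of $E\times F_0$ and $\varphi^{(k)}\in\Sc$ depends linearly and continuously on $\varphi$. The transposes of the operators $D$ then give~\eqref{eq:J} for this part of $\varphi$.

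For the other part, let $\kappa$ be real, odd, homogeneous of degree $0$, smooth on $F\setminus\{0\}$, and equal to $1$ on $\Omega'$. Then $\Im g=M\Re g$, where $M=-i\mathcal F^{-1}\kappa\mathcal F$ is real and antisymmetric. If $\varphi\in W$, then all moments of $\varphi_1$ vanish, so that $\mathcal F(\psi\otimes\varphi_1)$ vanishes to infinite order on $E\times\{0\}$. Hence $M(\psi\otimes\varphi_1)$ belongs to $\Sc$ and depends continuously on $\varphi$. This proves the claim.

By (S) and the bipolar theorem, there is a net $(g_\alpha)$ in $H^2$ such that $\Re g_\alpha\to\mu$ weakly in $\Sc'$. By~\eqref{eq:J}, $\Im g_\alpha\to\mu\circ J$ pointwise on $W$. Let $V\in\Sc'$ be any extension of $\mu\circ J$, and set $U:=\mu+iV$, so that $g_\alpha\to U$ on $W+iW$. This space contains all $X_\eta\varphi$, and all Schwartz functions whose Fourier transform vanishes near $E\times\{0\}$. Hence $U$ satisfies~\eqref{eq:CR}.

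\textsc{Step II.} We show that $V$ can be chosen so that, for suitable $\ell_j\in F_1$, the distributions $U^{[2^j]}-i\pa{\ell_j}x$, $j\geqslant0$, are equicontinuous on $\Sc$.

Condition (G) gives $\mu(B_R)\leqslant CR^{n+m+1}$ for $R\geqslant1$, so that the $\mu^{[R]}$, $R\geqslant1$, are equicontinuous. Since $W$ and $H^2$ are dilation invariant, applying~\eqref{eq:J} to $g_\alpha^{[R]}$ gives $V^{[R]}=\mu^{[R]}\circ J$ on $W$. By the Hahn--Banach theorem there is an equicontinuous sequence $(V_j)$ in $\Sc'$ with $V_j=V^{[2^j]}$ on $W$. The $q_j:=V_j^{[2]}-V_{j+1}$ are equicontinuous polynomials in $x_1$, so that their degrees and their coefficients are bounded. Let $q_{j,d}$ be the homogeneous component of $q_j$ of degree $d$, and choose
\[
V:=V_0-\sum_{d\geqslant2}\sum_{k\geqslant0}2^{-(k+1)(d-1)}q_{k,d}.
\]
Since $q_{k,d}^{[R]}=R^{d-1}q_{k,d}$, induction on $j$ gives
\[
V^{[2^j]}=V_j-\sum_{d\geqslant2}\sum_{k\geqslant j}2^{(j-1-k)(d-1)}q_{k,d}+\sum_{k<j}2^{k+1-j}q_{k,0}+\sum_{k<j}q_{k,1}.
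\]
The last sum defines $\ell_j$, and the other terms are equicontinuous.

\textsc{Step III.} We extend $U$ to $\Ds$. Let $\chi$ be a smooth function on $F$, bounded with all its derivatives, which equals $1$ near $\overline{\Omega'}$ and vanishes at distance $\geqslant1$ from it. For $h\in\overline\Omega$, set
\[
U_h:=\mathcal F^{-1}\big(\chi((1+|h|)\lambda)\,\ee^{-\pa\lambda h}\,\mathcal FU\big).
\]
This does not depend on the cut-off, and the derivatives of order $k$ of the multiplier are $O((1+|h|)^k)$. By~\eqref{eq:CR}, the distribution $\xi+ih\mapsto U_h(\xi)$ satisfies the Cauchy--Riemann equations on $\Ds$. So it is a holomorphic function $G$, and $G_h\to U$ as $h\to0$.

This extension procedure commutes with dilations and sends $\pa{\ell_j}x$ to $\pa{\ell_j}z$. It sends equicontinuous families to families of holomorphic functions which are bounded as distributions, hence locally uniformly bounded. So the $G^{[2^j]}-i\pa{\ell_j}z$ are locally uniformly bounded. Let $\partial_h$ denote the complex derivative in the direction $(0,h)$, $h\in\Omega$. Since $\partial_hG(p+i2^jh)=\partial_hG^{[2^j]}(\delta_{2^{-j}}p+ih)$, Cauchy's estimates near $(0,ih)$ give
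\begin{equation}\label{eq:der}
\partial_hG(p+i2^jh)-\partial_hG(0,i2^jh)\to0\qquad(j\to\infty),
\end{equation}
locally uniformly for $p\in\overline\Ds$.

\textsc{Step IV.} Take a positive $\phi\in C_c^\infty(\bDs)$ with integral $1$, and set $G^\phi(p):=\int\phi(\xi')G(\xi'p)\dd\beta(\xi')$. Then $G^\phi(\xi+ih)=\langle U_h,\phi(\,\cdot\,\xi^{-1})\rangle$. Thus $G^\phi$ is holomorphic on $\Ds$, continuous and of polynomial growth on $\overline\Ds$, and
\[
\Re G^\phi(\xi)=\int\phi(\,\cdot\,\xi^{-1})\dd\mu\geqslant0\qquad(\xi\in\bDs).
\]

Fix $\xi\in\bDs$ and a unit vector $h\in\Omega$. By (G), the function $s\mapsto\Re G^\phi(\xi+sh)$ has a finite Poisson integral, which is the real part of some $H\in\Nc(\C_+)$. By the reflection principle and Liouville's theorem, $G^\phi(\xi+\omega h)=H(\omega)-iq(\omega)$ for a real polynomial $q$. By~\eqref{eq:one} and~\eqref{eq:der},
\[
q'(s+i2^j)=i\partial_hG(0,i2^jh)+o(1)\qquad\text{for every }s\in\R.
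\]
Comparing $s=0$ with $s=1$, we see that $q'$ is a real constant $b(h)$, and that this constant depends neither on $\xi$ nor on $\phi$. Therefore,
\begin{equation}\label{eq:b}
\Re G^\phi(\xi+ith)=t\,b(h)+\frac1\pi\int_\R\frac{t\,\Re G^\phi(\xi+sh)}{s^2+t^2}\dd s\geqslant t\,b(h)\qquad(t>0).
\end{equation}
For $\xi=0$, $t=1$, and a fixed $\phi$, the left-hand side is bounded uniformly in $h$, and so is the integral, by (G). Hence $b$ is bounded. Letting $\phi$ tend to the Dirac mass in~\eqref{eq:b}, we get $\Re G\geqslant-C|\rho|$. If $\ell$ is a large multiple of $e'$, then $\Re G+\pa\ell{\Im z}$ is therefore positive, and its boundary measure is $\mu+\pa\ell\Phi\cdot\beta$. This proves (2).

\textsc{Step V.} Set $\iota(h):=\inf_{\rho=h}\Re G$. For $p\in\Ds$ and $\eta\in E$, the analytic disc $\omega\mapsto p\,(\omega\eta,i\Phi(\eta))$, $|\omega|\leqslant1$, lies in $\Ds$ and has centre $p+i\Phi(\eta)$, while $\rho=\rho(p)$ on its boundary. By the mean value property and iteration,
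\begin{equation}\label{eq:disc}
\iota(h+h')\geqslant\iota(h)\qquad(h\in\Omega,\ h'\in\conv\Phi(E)).
\end{equation}
Suppose that $\Omega=\Omega_0\times\Omega_1$, with $\overline{\Omega_0}=\conv\Phi(E)$. Then $\iota(h_0,h_1)\geqslant\iota(\eps h_0,h_1)\geqslant-C|(\eps h_0,h_1)|$ for all $\eps\in(0,1)$, so that $\iota(h_0,h_1)\geqslant-C|h_1|$. Hence we may take $\ell\in\Phi(E)^\perp$ in \textsc{Step IV}, and (3) holds.
\end{proof}

\begin{oss}
On an arbitrary $\Ds$, the proof also decides whether $\mu$ itself is a boundary measure. By~\eqref{eq:one}, $b(h)=\lim_{t\to+\infty}\Re G(0,ith)/t$. By~\eqref{eq:b} and Remark~\ref{oss:unique}, the positive pluriharmonic functions with boundary measure $\mu$ are therefore exactly the functions $\Re G+\pa\ell{\Im z}$, where $\ell\in\Phi(E)^\perp$ and $b(h)+\pa\ell h\geqslant0$ for every unit vector $h\in\Omega$.
\end{oss}

It is asked in~\cite[Remark 5.13]{C} whether (S) characterizes the measures with pluriharmonic Poisson integral on the domains of~\cite[Theorem 6.1]{C}. On those domains, Poisson-summable measures are tempered and have locally bounded Poisson integrals. The next result thus gives an affirmative answer for positive measures. We shall use the case $\Ds=\C_+^k$, which is~\cite[Theorem 3.2]{NS}: a positive Poisson-summable measure on $\R^k$ has a pluriharmonic Poisson integral if and only if its Fourier transform is supported in $\R_+^k\cup(-\R_+^k)$.

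\begin{cor}
Let $\Ds=\Ds_0\times\C_+^k$, with $\Ds_0$ full, and let $\mu$ be a positive measure such that $\Ps\mu$ is locally bounded. Then, $\Ps\mu$ is pluriharmonic if and only if \textnormal{(S)} holds.
\end{cor}

\begin{proof}
If $\Ps\mu$ is pluriharmonic, then $\mu$ is its boundary measure by (2) of Theorem~\ref{teo:1}, so that (S) holds. Conversely, assume (S). The construction of $G$ and $G^\phi$ in the preceding proof only uses (S), if $V$ is chosen arbitrarily. Since $\Ps\mu$ is continuous and $\Ps$ commutes with left translations, we may replace $G$ with $G^\phi$. Thus we may assume that $G$ is continuous and of polynomial growth on $\overline\Ds$, and that $\mu=\Re G\cdot\beta$.

Then~\eqref{eq:disc} extends to $h=0$, so that $\Re G(\,\cdot\,,x)\geqslant0$ on $\Ds_0$ for $x\in\R^k$. By (1) of Theorem~\ref{teo:2}, this function is the Poisson integral of its boundary values. Hence, for $p\in\Ds_0$, $(\Ps\mu)(p,\,\cdot\,)$ is the Poisson integral of $\Re G(p,\,\cdot\,)$ over $\R^k$. By~\cite{NS}, it equals $\Re H_p$ for some $H_p\in\Nc(\C_+^k)$, which we take to be real at $(i,\dots,i)$. The boundary value of $G(p,\,\cdot\,)-H_p$ is a purely imaginary tempered distribution with spectrum in $\R_+^k$, hence in $\{0\}$. So $G(p,\,\cdot\,)-H_p=iq_p$, where the $q_p$ are real polynomials of bounded degree, with coefficients locally bounded in $p$.

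Let $d$ be their maximal degree. If $d\geqslant2$, then~\eqref{eq:pick} shows that $t^{-d}G(p,tz)$ tends to the component of degree $d$ of $iq_p(z)$, locally boundedly in $p$. The coefficients of degree $d$ of $q_p$ are thus holomorphic in $p$ and real, hence constant. Subtracting this component from $G$, which does not affect $\mu$, and iterating, we reduce to $d\leqslant1$. Since $\Re H_p$ has no remainder, its indicator vanishes at $e_1,\dots,e_k$ by Theorem~\ref{teo:1}. So $t^{-1}G(p,z+ite_j)\to-\partial_jq_p$, which is constant in $p$ for the same reason. Thus $\Im q_p$ does not depend on $p$, and $\Ps\mu=\Re G+\Im q_p$ is pluriharmonic.
\end{proof}

We end with two examples which show that Theorem~\ref{teo:3} cannot be simplified in the two obvious ways.

\begin{ex}
Poisson summability cannot replace (G). Let $\Omega=\{(y_0,y')\in\R\times\R^3\colon y_0>|y'|\}$ and $E=\{0\}$, and let $\mu$ be the measure $|x'|^4\dd x'$ on the hyperplane $x_0=0$. Its Fourier transform is supported on the axis of the cone, so that (S) holds. On this hyperplane $\Ps((i,0),x)=c(1+|x'|^2)^{-4}$, so that $\mu$ is Poisson summable. However, $\mu(B_R)=c'R^7$, while (G) requires $\mu(B_R)=O(R^5)$. So $\mu$ is not a boundary measure.
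\end{ex}

\begin{ex}
In general, (2) does not imply (3). Let $E=\C^2$, $\Phi(\zeta)=(|\zeta_1|^2,|\zeta_2|^2)$, and $\Omega=\{y\in\R^2\colon y_2>0,\ y_1+y_2>0\}$. The measure $\mu=|\zeta_1|^2\cdot\beta$ satisfies (2) with $\ell=(0,1)$ and the function $\Im(z_1+z_2)$. If $\mu$ were the boundary measure of $f$, then Remark~\ref{oss:unique}, applied to $f+\Im z_2$, would give $f=\Im z_1$. But this function is not positive on $\Ds$.
\end{ex}

\end{document}
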